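\RequirePackage{amsmath}
\documentclass[runningheads]{llncs}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newcommand{\ext}{\mathrm{ext}}
\newcommand{\rt}{\mathrm{rt}}

\begin{document}
\title{Extending a Subset\\Is Almost as Hard as Synchronizing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Extending a Subset Is Almost as Hard as Synchronizing}
\institute{}
\maketitle

\begin{abstract}
We study the length of the shortest words extending a subset of states in a strongly connected synchronizing automaton with $n$ states. Kisielewicz and Szyku{\l}a found subsets for which this length is $n^2/4+O(n)$, and conjectured that this is the worst case. We prove that the worst case agrees with the largest possible reset length, up to a logarithmic factor and a linear change of $n$. This holds for binary and for arbitrary alphabets. In particular, their conjecture implies an $O(n^2\log n)$ bound in the \v{C}ern\'y problem, and a subcubic bound for either quantity yields one for the other.

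We also strengthen their quadratic lower bound in two directions, both over a binary alphabet. First, a subset requiring extending words of length $\varOmega(n^2)$ can be an image of the whole state set. This disproves their image-extension conjecture. Second, for every $k<n$ coprime to $n$, we construct a subset of size $k$ whose shortest extending words have length $k(n-k)+O(n)$. Whether the constant $1/4$ can be increased remains open.
\end{abstract}

\section{Introduction}

All automata in this paper are finite, complete and deterministic, and have no initial or final states. For an automaton $\mathscr{A}=(Q,\Sigma,\delta)$ we abbreviate $\delta(q,w)$ to $qw$, and for $S\subseteq Q$ we put $Sw=\{qw\mid q\in S\}$ and $Sw^{-1}=\{q\in Q\mid qw\in S\}$. A set of the form $Qw$ is called an \emph{image}. If $Qw$ is a singleton, then $w$ is a \emph{reset word} and $\mathscr{A}$ is \emph{synchronizing}; the least length of such a word is the \emph{reset length}. The automaton is \emph{strongly connected} if each state can be mapped to each other state by some word. A word $w$ \emph{extends} $S$ if $|Sw^{-1}|>|S|$, and the least length of such a word is the \emph{extension length} of $S$.

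Consider the strongly connected synchronizing automata with at most $n$ states. We denote by $\rt(n)$ their largest reset length, and by $\ext(n)$ the largest extension length of a non-empty proper subset in any of them. When at most $\ell$ letters are allowed, we write $\rt_\ell(n)$ and $\ext_\ell(n)$. The series of \v{C}ern\'y \cite{Cerny} shows that $\rt_2(n)\ge(n-1)^2$, and the \v{C}ern\'y conjecture asserts that $\rt(n)=(n-1)^2$. The best upper bound known is about $0.1654\,n^3+o(n^3)$; it is due to Shitov \cite{Shitov}, who refined a method of Szyku{\l}a \cite{Szykula2018}. The surveys \cite{Szykula2026,Volkov} describe the state of the problem.

The \emph{extension method} builds a reset word backwards: one starts from a singleton and extends the current set until it becomes $Q$. This takes at most $n-1$ steps, so it gives $\rt(n)\le(n-1)\,\ext(n)$. Kari \cite{Kari} used it for Eulerian automata, where all extension lengths are less than $n$, and a variant of it underlies Zhu's recent proof of the \v{C}ern\'y conjecture for one-cluster automata \cite{Zhu}. Miccinesi \cite{Miccinesi} showed that in any synchronizing automaton, of two complementary non-empty subsets at least one has extension length less than $n$.

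Individual subsets can be much harder. Berlinkov \cite{Berlinkov} found subsets of extension length $2n-3$. Kisielewicz and Szyku{\l}a \cite{KS} then constructed a binary series with a subset of about $n/2$ states and quadratic extension length. They proved a lower bound of $n^2/8+O(n)$ and outlined a proof that the true value is $n^2/4+O(n)$. We know of no later improvement. They also made two conjectures. The first says that $\ext(n)=n^2/4+O(n)$. The second, the \emph{image-extension conjecture}, implies that all images have linear extension length; the hard subsets in their series are not images.

In Section~\ref{sec:general} we prove that
$$\frac{\rt(n)}{\lceil\log_2 n\rceil}\le\ext(4n)\qquad\text{and}\qquad\ext(n)\le\rt(n)+n-1,$$
and that the same holds for binary automata with $16n$ in place of $4n$. So the factor $n$ lost in the extension method can be replaced by a logarithm, provided that the subsets are extended in auxiliary automata. This gives a lower bound on $\ext(n)$ that is optimal up to a logarithmic factor and the rescaling of $n$, whatever the answer to the \v{C}ern\'y problem turns out to be.

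In Section~\ref{sec:images} we present a binary series in which an image has quadratic extension length, and so refute the image-extension conjecture. Images that are hard to \emph{reach} were constructed by Gonze and Jungers \cite{GonzeJungers}. That property is different, since a word extending $S$ need not map $Q$ onto $S$, or even into $S$.

In Section~\ref{sec:sizes} we pass from subsets of size about $n/2$ to subsets of any size $k$ coprime to $n$, and obtain the extension length $k(n-k)+O(n)$. The middle of this range recovers the bound $n^2/4+O(n)$, with a short and complete proof.

All three constructions use a device from \cite{KS}: a letter that admits one state into a part of the automaton, and at the same time expels whatever was there before. We do not increase the constant $1/4$, and we do not decide the first conjecture of \cite{KS}. Our result on that conjecture is that it implies $\rt(n)=O(n^2\log n)$.

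\section{Extension Length and Reset Length}\label{sec:general}

Let $\mathscr{A}=(Q,\Sigma,\delta)$ be a strongly connected synchronizing automaton with $n\ge2$ states. Fix a state $p\in Q$ and a function $h\colon Q\to\{1,2,\ldots\}$. We define an automaton $\mathscr{A}_h$ with the states $(q,i)$, where $q\in Q$ and $0\le i\le h(q)$. Its alphabet consists of $\Sigma$ and two new letters $d,e$. A letter $\sigma\in\Sigma$ acts by
$$(q,i)\sigma=(q\sigma,\min\{i,1\}),$$
and the new letters act as follows:
{\small
$$(q,i)d=\begin{cases}
(q,i+1), & \text{if $1\le i<h(q)$,}\\
(q,i), & \text{otherwise,}
\end{cases}\qquad
(q,i)e=\begin{cases}
(p,1), & \text{if $(q,i)=(p,0)$,}\\
(q,0), & \text{otherwise.}
\end{cases}$$}

\begin{proposition}\label{pro:Ah}
The automaton $\mathscr{A}_h$ is strongly connected and synchronizing.
\end{proposition}
\begin{proof}
The letters of $\Sigma$ act on each of the sets $Q\times\{0\}$ and $Q\times\{1\}$ as they do in $\mathscr{A}$. The letter $e$ maps every state outside $Q\times\{0\}$ into this set, and it maps $(p,0)$ to $(p,1)$. Moreover, $(q,1)d^{i-1}=(q,i)$ for $1\le i\le h(q)$. Hence $\mathscr{A}_h$ is strongly connected.

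Choose a state $q\ne p$ and a word $w\in\Sigma^*$ with $Qw=\{q\}$. Then $w$ maps all states of $\mathscr{A}_h$ into $\{(q,0),(q,1)\}$, and $e$ maps both of these to $(q,0)$.
\qed
\end{proof}

Let $S_h=\{(q,i)\mid i\ge1\}$. Exactly $n$ states of $\mathscr{A}_h$ lie outside $S_h$. We regard $h(q)+1$ as the weight of the state $q$ of $\mathscr{A}$. The next lemma says that $S_h$ cannot be extended without collecting most of the weight at $p$.

\begin{lemma}\label{lem:weight}
If a word $u$ extends $S_h$, then there is a word $v\in\Sigma^*$ with $|v|<|u|$ such that
$$\sum_{q\in Q,\ qv\ne p}(h(q)+1)<n.$$
\end{lemma}
\begin{proof}
The preimage of $S_h$ under any letter other than $e$ is $S_h$, while $S_he^{-1}=\{(p,0)\}$. So $u$ contains $e$. Write $u=u_1eu_2$, where $u_2$ does not contain $e$. Then $S_hu^{-1}=\{(p,0)\}u_1^{-1}$.

Let $v$ be obtained from $u_1$ by deleting all occurrences of $d$ and $e$. These two letters preserve the first coordinate, so the first coordinate of $(q,i)u_1$ is $qv$. Consequently, if $qv\ne p$, then all $h(q)+1$ states $(q,i)$ lie outside $S_hu^{-1}$. Since $u$ extends $S_h$, fewer than $n$ states lie outside $S_hu^{-1}$.
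\qed
\end{proof}

We are free to choose the weights. By concentrating them on a given subset of $Q$, we can halve that subset at the cost of a single extension.

\begin{lemma}\label{lem:halving}
Suppose that $|\Sigma|\le\ell$. For every $I\subseteq Q$ with $|I|\ge2$, there is a word $v\in\Sigma^*$ with $|v|<\ext_{\ell+2}(4n)$ and $|Iv|\le\lceil|I|/2\rceil$.
\end{lemma}
\begin{proof}
Let $s=|I|$. Put $h(q)=\lceil2n/s\rceil-1$ for $q\in I$, and $h(q)=1$ for $q\notin I$. Since $s\le n$, all the values of $h$ are positive. The number of states of $\mathscr{A}_h$ is
$$s\lceil2n/s\rceil+2(n-s)<(2n+s)+2(n-s)<4n.$$
By Proposition~\ref{pro:Ah}, some word of length at most $\ext_{\ell+2}(4n)$ extends $S_h$. Let $v$ be the word given by Lemma~\ref{lem:weight}. Each state of $I$ has weight at least $2n/s$, so fewer than $s/2$ states $q\in I$ satisfy $qv\ne p$. Hence $|Iv|<s/2+1$, that is, $|Iv|\le\lceil s/2\rceil$.
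\qed
\end{proof}

To return to a binary alphabet we use a standard encoding of letters. We only need to check that it does not shorten extending words.

\begin{lemma}\label{lem:binary}
For all $n,\ell\ge2$ we have $\ext_\ell(n)\le\ext_2(\ell n)$.
\end{lemma}
\begin{proof}
Take a strongly connected synchronizing automaton with a state set $Q$ and letters $\sigma_1,\ldots,\sigma_\ell$; if it has fewer letters, we repeat some of them. Let $J=\{1,\ldots,\ell\}$, and define a binary automaton on $Q\times J$ by
$$(q,i)a=(q,\min\{i+1,\ell\}),\qquad(q,i)b=(q\sigma_i,1).$$
The letter $b$ maps all states into $Q\times\{1\}$, the word $a^{i-1}b$ acts on this set as $\sigma_i$, and $(q,1)a^{i-1}=(q,i)$. So the new automaton is strongly connected and synchronizing.

Let $u\in\{a,b\}^*$. The second coordinate of a state changes independently of the first one. Therefore, for each $i\in J$ there is a word $w_i$ over the original alphabet, with $|w_i|\le|u|$, such that the first coordinate of $(q,i)u$ is $qw_i$ for all $q\in Q$. Thus, for every $S\subseteq Q$,
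$$|(S\times J)u^{-1}|=\sum_{i\in J}|Sw_i^{-1}|.$$
If $u$ extends $S\times J$, then this sum exceeds $\ell|S|$, and so some $w_i$ extends $S$.
\qed
\end{proof}

\begin{theorem}\label{thm:main}
For all $n,\ell\ge2$ we have
$$\ext(4n)\ge\frac{\rt(n)}{\lceil\log_2n\rceil},\qquad
\ext_2\big(4(\ell+2)n\big)\ge\frac{\rt_\ell(n)}{\lceil\log_2n\rceil}.$$
Conversely, $\ext(n)\le\rt(n)+n-1$ and $\ext_\ell(n)\le\rt_\ell(n)+n-1$.
\end{theorem}
\begin{proof}
Let $\mathscr{A}$ be a strongly connected synchronizing automaton with at most $n$ states and at most $\ell$ letters. We apply Lemma~\ref{lem:halving} to $Q$, then to the resulting image, and so on, stopping at a singleton. After $j$ steps the image has at most $\lceil n/2^j\rceil$ states. So there are at most $\lceil\log_2n\rceil$ steps, and
$$\rt_\ell(n)\le\lceil\log_2n\rceil\,\ext_{\ell+2}(4n).$$
The first inequality follows because $\ell$ is arbitrary, and the second follows by Lemma~\ref{lem:binary}.

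For the converse, let $S$ be a non-empty proper subset of $Q$. A reset word maps $Q$ to one state, and a word of length at most $n-1$ maps this state into $S$. The preimage of $S$ under their concatenation is $Q$.
\qed
\end{proof}

Thus $\ext(n)$ and $\rt(n)$ have the same polynomial growth exponent, and so do $\ext_2(n)$ and $\rt_2(n)$. At the cubic end of the possible range, the logarithm can be dispensed with.

\begin{corollary}\label{cor:subcubic}
We have $\ext(n)=o(n^3)$ if and only if $\rt(n)=o(n^3)$.
\end{corollary}
\begin{proof}
If $\rt(n)=o(n^3)$, then $\ext(n)=o(n^3)$ by Theorem~\ref{thm:main}. For the other direction, fix $j$ and stop the halving after $j$ steps. Fewer than $n/2^j$ further merges of pairs of states are then needed. Each of them takes at most $\binom n2$ letters, because a shortest word merging a pair does not visit any pair twice. Hence
$$\rt(n)\le j\,\ext(4n)+n^3/2^{j+1}.$$
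If $\ext(n)=o(n^3)$, this gives $\limsup\rt(n)/n^3\le2^{-j-1}$ for every $j$.
\qed
\end{proof}

\begin{corollary}\label{cor:KS}
If $\ext(n)\le n^2/4+O(n)$, as conjectured in \cite{KS}, then every synchronizing automaton with $n$ states has a reset word of length at most $4n^2\log_2n+O(n^2)$.
\end{corollary}
\begin{proof}
For strongly connected automata this is immediate from Theorem~\ref{thm:main}. In an arbitrary synchronizing automaton, the states reachable from all states form a strongly connected synchronizing subautomaton. We can map the other states into it one at a time, using fewer than $n^2$ letters in total.
\qed
\end{proof}

It is observed in \cite{KS} that quadratic extension lengths prevent the extension method from giving a subcubic bound in general. That observation concerns successive extensions inside one automaton. Theorem~\ref{thm:main} shows that a general quadratic bound on extension lengths would nevertheless settle the order of $\rt(n)$ up to a logarithm. It would even suffice to have such a bound for subsets containing between one half and three quarters of the states, since the set $S_h$ in Lemma~\ref{lem:halving} is of this kind. We do not know whether the logarithm in Theorem~\ref{thm:main} can be removed.

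\section{A Series with Quadratically Extendable Images}\label{sec:images}

The image-extension conjecture \cite[Conjecture~1]{KS} states that there is a constant $c$ with the following property. Whenever $S\ne Q$ is an image in a strongly connected synchronizing automaton with $n$ states, there is a word $u$ of length at most $cn$ such that $Su^{-1}$ contains an image larger than $S$. In particular, such a word $u$ extends $S$. We show that even this weaker conclusion fails.

Let $m\ge4$ be even, and let $n=5m+1$. The automaton $\mathscr{I}_m$ has the letters $a,b$ and the states $x_i,y_i,s_i,s'_i,t_i$ for $i\in\mathbb{Z}_m$, together with one more state $z$. We denote the five sets of indexed states by $X,Y,S,S',T$, respectively. The transitions are given in Table~\ref{tab:I}.

\begin{table}
\caption{The transitions of $\mathscr{I}_m$. Indices are taken modulo $m$.}\label{tab:I}
\centering
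\renewcommand{\arraystretch}{1.2}
\setlength{\tabcolsep}{8pt}
\begin{tabular}{c|c|l}
$q$ & $qa$ & $qb$\\ \hline
$x_i$ & $x_{i+1}$ & $y_0$ if $i=0$, and $x_i$ otherwise\\
$y_i$ & $y_{i+1}$ & $s_0$ if $i=m-1$, and $t_i$ otherwise\\
$s_i$ & $s'_{i+1}$ & $t_i$\\
$s'_i$ & $s_{i+1}$ & $t_0$ if $i=0$, and $s_i$ otherwise\\
$t_i$ & $t_{i+1}$ & $z$ if $i=0$, and $t_i$ otherwise\\
$z$ & $t_1$ & $x_0$
\end{tabular}
\end{table}

The idea is that states can be moved from $X$ to $S$ only slowly, through $Y$. States are merged only in $T$, and any word that takes them back to $X$ empties $S\cup S'$ on the way.

We assign the index $0$ to $z$, and we call the transition $y_{m-1}b=s_0$ \emph{special}. The following properties can be read from the table.
\begin{enumerate}
\item[(P1)] The letter $a$ increases the index by one modulo $m$. The letter $b$ preserves the index, except in the special transition.
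\item[(P2)] Every state outside $T$ has at most one preimage under each letter.
\item[(P3)] The only transition leaving $T\cup\{z\}$ is $zb=x_0$, and the only transition entering $z$ is $t_0b=z$. So the label of any path from $T$ to a state outside $T\cup\{z\}$ contains the factor $bb$.
\item[(P4)] The special transition is the only one entering $S\cup S'$ from outside.
\end{enumerate}

\begin{proposition}\label{pro:I}
The automaton $\mathscr{I}_m$ is strongly connected and synchronizing, and $S$ is an image.
\end{proposition}
\begin{proof}
Consider the action of $ab$. It moves the states of $X$ along $x_0,\ldots,x_{m-1}$ and then to $y_0$. It maps $Y\cup S'$ into $T\cup\{s_0\}$, and it moves the states of $S$ along $s_0,\ldots,s_{m-1}$ and then to $t_0$. Finally, it maps $t_0$ to $t_1$ and cyclically permutes $t_1,\ldots,t_{m-1},z$. This is therefore its only cycle, and we obtain
$$Q(ab)^na=\{t_1,\ldots,t_{m-1},z\}a=T.$$

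In particular, every state can be mapped into $T$, which is a cycle of $a$. From $t_0$ we reach $z$, $x_0$ and $y_0$ by powers of $b$. From these we reach all of $X\cup Y$, and then $s_0$ and $s_1=s_0ab$. Every state of $S\cup S'$ is obtained from $s_0$ or $s_1$ by a power of $a$. So $\mathscr{I}_m$ is strongly connected.

Next, let $g=b^3a^{m-1}ba^2ba^{m-1}$. The successive blocks of $g$ map $t_0$ to $y_0$, $y_{m-1}$, $s_0$, $s_2$, $t_2$, and $t_1$. For $i\ne0$, the state $t_i$ is fixed by $b^3$. The rest of $g$ has no factor $bb$, ends with $a$, and contains $2m$ letters $a$. Hence $t_ig=t_i$ by (P1) and (P3). Thus $a$ and $g$ act on $T$ as the two letters of the \v{C}ern\'y automaton with $m$ states \cite{Cerny}, and $\mathscr{I}_m$ is synchronizing.

It remains to map $T$ onto $S$. For $0\le j<m$, the word $b^2a$ maps the set $\{x_1,\ldots,x_j\}\cup\{t_{j+1},\ldots,t_m\}$ onto the set of the same form with $j+1$ in place of $j$. Hence $T(b^2a)^m=X$. Now consider the list of $2m$ states
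$$x_{m-1},\ldots,x_2,x_1,\ y_0,\ s_0,\ s_{m-1},s_{m-2},\ldots,s_1.$$
Since $m-1$ is odd, the word $a^{m-1}b$ maps each state in the list, except the last, to the next one. The first $m$ states form $Xb$, and the last $m$ states form $S$. Therefore $Xb(a^{m-1}b)^m=S$.
\qed
\end{proof}

\begin{lemma}\label{lem:bb}
If a word $w$ extends $S$, then the path labelled by $w$ from any state of $Sw^{-1}$ uses the special transition.
\end{lemma}
\begin{proof}
Suppose first that $w$ has no factor $bb$. By (P3), a path labelled by $w$ and ending in $S$ never visits $T$. By (P2), such a path is determined by its last state. Hence $|Sw^{-1}|\le|S|$, a contradiction.

So $w$ contains $bb$. The states mapped by $b$ into $S\cup S'$ belong to $S'\cup\{y_{m-1}\}$, and this set is disjoint from $Qb$. Hence every path is outside $S\cup S'$ just after reading $bb$. By (P4), a path ending in $S$ must use the special transition later.
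\qed
\end{proof}

\begin{theorem}\label{thm:images}
In the binary automaton $\mathscr{I}_m$, every word extending the image $S$ has length greater than $m(m-5)/5=n^2/125+O(n)$.
\end{theorem}
\begin{proof}
Let $w$ extend $S$. Call a position $j$ of $w$ \emph{active} if the path labelled by $w$ from some state uses the special transition at its $j$-th step. Let $N$ be the number of active positions.

We have $Qb\cap Y=\{y_0\}$ and $Ya^{-1}=Y$, so $Qba^i\cap Y=\{y_i\}$ for all $i\ge0$. Therefore an active position, unless it holds the first $b$ in $w$, is immediately preceded by at least $m-1$ letters $a$. So any two active positions differ by at least $m$, and $|w|>(N-1)m$.

By Lemma~\ref{lem:bb}, we can assign to each $q\in Sw^{-1}$ the first position $j$ at which the path from $q$ uses the special transition. By (P1), the index of $q$ plus the number of letters $a$ before position $j$ equals $m-1$ modulo $m$. Thus $j$ determines the index of $q$. Apart from $z$, there are five states of each index, and so
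$$m+1\le|Sw^{-1}|\le5N+1.$$
Hence $N\ge m/5$ and $|w|>(m/5-1)m$.
\qed
\end{proof}

\begin{corollary}
The image-extension conjecture is false, even for binary automata.
\end{corollary}

By the upper bound in Theorem~\ref{thm:main}, the quadratic order in Theorem~\ref{thm:images} is best possible unless the \v{C}ern\'y conjecture fails. We have not optimized the constant.

\section{Subsets of Prescribed Size}\label{sec:sizes}

Let $k$ and $n$ be coprime, with $1\le k<n$, and put $r=n-k$. The automaton $\mathscr{D}_{n,k}$ has the state set $Q=\{-k,\ldots,r-1\}$ and the following transitions:
{\small
$$qa=\begin{cases}
q-1, & \text{if $q\ge0$,}\\
(q-1)\bmod r, & \text{if $q<0$,}
\end{cases}\qquad
qb=\begin{cases}
r-1, & \text{if $q\in\{0,-k\}$,}\\
q-1, & \text{otherwise.}
\end{cases}$$}

\noindent Here residues modulo $r$ are taken in $\{0,\ldots,r-1\}$. Let $S=\{-k,\ldots,-1\}$, so that $|S|=k$. The automaton is strongly connected, because the path labelled by $ab^{n-1}$ from $0$ visits all states and returns to $0$. We first show that it is synchronizing.

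\begin{proposition}\label{pro:D}
For $1\le J\le r$, the word $(ab^{n-1})^J$ maps at least $\lfloor Jn/r\rfloor$ states to $0$. In particular, $(ab^{n-1})^r$ is a reset word.
\end{proposition}
\begin{proof}
Let $g=ab^{n-1}$. We have $0g=0$. If $q\ne0$, then $qa$ is the residue of $q-1$ modulo $r$, and $b$ acts on the residues by subtracting one. So $qg=(q-n)\bmod r$. It follows that $qg^J=0$ whenever $r$ divides $q-jn$ for some $j$ with $1\le j\le J$.

The numbers $q-jn$, for $q\in Q$ and $1\le j\le J$, are $Jn$ consecutive integers. At least $\lfloor Jn/r\rfloor$ of them are divisible by $r$. Since $\gcd(n,r)=1$ and $J\le r$, no two of these come from the same state $q$.
\qed
\end{proof}

For the lower bound we count paths of a given length in the underlying digraph. This is in the spirit of the arguments used for reset words in \cite{AGV,GusevPribavkina}.

\begin{lemma}\label{lem:count}
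A word $v$ maps at most $1+(|v|+k)/r$ states to $0$.
\end{lemma}
\begin{proof}
The transition from $-k$ under $b$ has the form $q\mapsto q-1+n$. Every other transition has the form $q\mapsto q-1+ir$ for some integer $i\ge0$. So if $qv=0$, then
$$|v|=q+\alpha_qr+\beta_qn$$
for some integers $\alpha_q,\beta_q\ge0$. As $q\ge-k$, we have $\alpha_q\le(|v|+k)/r$. The number $\alpha_q$ determines $q$ modulo $n$, and hence it determines $q$. So there are at most $1+(|v|+k)/r$ such states.
\qed
\end{proof}

\begin{theorem}\label{thm:sizes}
In the binary automaton $\mathscr{D}_{n,k}$, the extension length $L$ of the $k$-element subset $S$ satisfies
$$k(n-k)-k<L\le k(n-k)+2n-k.$$
\end{theorem}
\begin{proof}
We have $Sb^{-1}\subseteq S$ and $Sa^{-1}=\{0\}$. Hence a word $w$ extending $S$ has the form $w=vab^j$, and $Sw^{-1}\subseteq\{0\}v^{-1}$. By Lemma~\ref{lem:count}, $k+1\le1+(|v|+k)/r$. Thus $|w|>|v|\ge kr-k$.

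For the upper bound, let $J=\lceil(k+1)r/n\rceil$; note that $J\le r$. By Proposition~\ref{pro:D}, the word $(ab^{n-1})^Ja$ maps at least $k+1$ states to $-1\in S$. Its length is $Jn+1\le(k+1)r+n=kr+2n-k$.
\qed
\end{proof}

When $n$ is prime, Theorem~\ref{thm:sizes} covers all sizes of subsets. For any $n\ge3$ there is a $k$ coprime to $n$ with $|k-n/2|\le2$, and this choice gives the value $n^2/4+O(n)$ of \cite{KS}.

The theorem suggests a finer form of the first conjecture of \cite{KS}: does every $k$-element subset in a strongly connected synchronizing automaton with $n$ states have extension length at most $k(n-k)+O(n)$? For $k=n-1$ this asks for a linear bound on the length of words avoiding a state, which is a known open problem \cite{Szykula2026}. For $n/2\le k\le3n/4$, a positive answer would give $\rt(n)=O(n^2\log n)$ by the results of Section~\ref{sec:general}.

\end{document}
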